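\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Xh}{{\hat X}}
\newcommand{\Yh}{{\hat Y}}
\newcommand{\Zh}{{\hat Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Gradient Clock Synchronization with Random Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient clock synchronization is studied for networks with adversarial clock drift and independent random message delays. With adversarial delays, the optimal skew between neighbors is known to grow as the logarithm of the diameter. With delays drawn from a known uniform distribution, the optimal high-probability local skew on $n$-node networks is shown to be $\Theta(\log\log n)$. The dependence on the ratio of the permitted speedup to the drift is also determined. For networks of polynomial growth, such as rings and grids, an algorithm is given whose expected skew on every edge is bounded by a constant independent of the network size and of time. The probability that this skew exceeds $x$ decays doubly exponentially in $x$. A lower bound for arbitrary algorithms shows that the doubly exponential decay is optimal.
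\end{abstract}

\section{Introduction}

Clock synchronization is a basic service in sensor networks, in telecommunication networks, and on large chips. In many of these systems it matters most that \emph{neighboring} nodes agree on the time. Fan and Lynch~\cite{FL06} showed that this is not a local task. If the clocks must keep running and an adversary controls drift and delay, then the skew between neighbors grows with the diameter $D$. Its optimal order is $\log D$~\cite{LLW10}.

These lower bounds use delays that conspire along long paths, whereas delay variation is often modeled as independent noise. The gap between the two models is a theme of the open problem survey~\cite{LLSW10}. To our knowledge, it has remained open whether the logarithmic local skew survives when the delays are independent. We show that it does not, even if the drift remains adversarial, and we find the order of growth that replaces it.

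Section~\ref{sec-def} sets up the model and lists the results, and Section~\ref{sec-prev} compares them with earlier work. Section~\ref{sec-lower} proves the lower bound. Section~\ref{sec-alg} describes the algorithm, and Section~\ref{sec-upper} analyzes it. One concentration estimate is deferred to the Appendix.

\section{Definitions and Summary of Results}
\label{sec-def}

The network is a connected undirected graph with $n\ge2$ nodes, hop distance $d(v,w)$, and diameter $D$. It has \emph{growth $(\Gamma,q)$} if every ball of radius $r\ge0$ contains at most $\Gamma(r+1)^q$ nodes. Every graph has growth $(n,0)$. For paths, rings, and grids of fixed dimension, $\Gamma$ and $q$ can be taken independent of $n$.

Fix a \emph{drift} $\rho$ and a \emph{speedup} $\mu$ with $0<4\rho\le\mu\le1$, and put $\sigma=\mu/\rho\ge4$. All nodes start at real time $0$, and each knows the graph and its own position in it. The model has three parts.
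\begin{enumerate}
\item \emph{Hardware clocks.} Node $v$ cannot read real time. It reads $H_v(t)=\int_0^t h_v(s)\,ds$, where the rate $h_v(s)\in[1,1+\rho]$ is chosen by an adversary.
\item \emph{Messages.} A node may send messages of any length to its neighbors. Two messages from $v$ to the same neighbor must be at least one unit apart on $H_v$. The delays are independent and uniform on $[1,2]$. Local computation takes no time.
\item \emph{Logical clocks.} Node $v$ outputs a clock $L_v$ with $L_v(0)=0$. In every execution and for all $s\le t$,
\begin{equation}
\label{eq-rate}
t-s\le L_v(t)-L_v(s)\le(1+\rho)(1+\mu)(t-s).
\end{equation}
\end{enumerate}
The \emph{view} of a node consists of its private random bits and the messages it has received, with their hardware times of arrival. An \emph{algorithm} specifies the transmissions and the logical clock of each node as measurable functions of its hardware time and its view so far. The \emph{skew} of an edge $\{v,w\}$ at time $t$ is $|L_v(t)-L_w(t)|$. The \emph{local skew} is the largest skew of an edge.

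\medskip
\noindent{\em Remark}: The spacing of messages is what keeps the delay uncertainty relevant. Without it, two neighbors could average out the noise by exchanging arbitrarily many messages at once.

\subsection{Summary of Results}

In this summary $\rho$ and $\mu$ are fixed, and the $O(1)$ terms may depend on them. We have not optimized the numerical constants.
\medskip

\noindent{\em Section~\ref{sec-lower}}: The following hold for every algorithm, with suitable hardware clocks fixed in advance (Theorem~\ref{thm-lower} and Corollary~\ref{cor-lower}).
\begin{enumerate}
\item For every large $x$ and every sufficiently long path, there are an edge and a time at which the skew is at least $x$ with probability at least $\exp(-\sigma^{250x})$.
\item On the $n$-node path, with probability tending to one, the local skew reaches
\[
\frac1{240}\log_\sigma\ln n-O(1)
\]
within time $O(\log n)$.
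\end{enumerate}
\medskip

\noindent{\em Sections~\ref{sec-alg} and~\ref{sec-upper}}: One algorithm has the following properties, even if the adversary sees all delays before choosing the hardware clocks (Theorem~\ref{thm-upper} and Corollary~\ref{cor-upper}).
\begin{enumerate}
\item On a graph of growth $(\Gamma,q)$, for every edge, every time, and every $x\ge x_0(\Gamma,q,\rho,\mu)$, the skew exceeds $x$ with probability at most $\exp(-\sigma^{x/400})$. In particular, its expectation is bounded independently of $n$, $D$, and $t$.
\item On every graph and in every time interval of length $T\ge n$, with probability at least $1-1/T$ the local skew never exceeds
\[
200\log_\sigma\ln T+O(1).
\]
\end{enumerate}
Thus, over time intervals of polynomial length, the optimal local skew on the worst $n$-node graph is $\Theta(\log_\sigma\log n)$ as $n\to\infty$, with absolute implied constants. With adversarial delays it is $\Theta(\log_\sigma n)$.

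\section{Relationship to Previous Work}
\label{sec-prev}

Worst-case lower bounds for clock synchronization rest on shifting executions in time, a technique of Lundelius and Lynch~\cite{LL84}. Fan and Lynch~\cite{FL06} applied it to nested intervals of a path and proved a local skew of $\Omega(\log D/\log\log D)$. Lenzen, Locher, and Wattenhofer~\cite{LLW10} gave matching logarithmic upper and lower bounds for clocks of bounded rate. Kuhn and Oshman~\cite{KO09} recast the algorithm in terms of fast and slow conditions and extended it to links of unequal quality. Lenzen~\cite{Len25} obtained local skew $O(\Delta+\delta\log D)$ when the measurement errors are at most $\Delta$ and change by at most $\delta$ on the relevant time scales. Independent delays change by their full range from one message to the next, so this bound remains logarithmic in our model.

For random delays, Lenzen, Sommer, and Wattenhofer~\cite{LSW09} analyzed the flooding of time from a root, where the errors accumulate as the square root of the distance. Neighbors reached along different routes can then differ by order $\sqrt D$. Sommer and Wattenhofer~\cite{SW09} proposed a protocol based on averaging with neighbors and evaluated its local skew experimentally. For offsets that do not change with time, the error variance of least squares estimation is an effective resistance~\cite{KEPS04,GK06}. Lenzen and Wiederhake~\cite{LW20} observed very small local skews in simulations of a pulse forwarding grid with random delays. None of these works proves a sublogarithmic local skew under adversarial drift and the constraint~\eqref{eq-rate}.

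Several ingredients of our proofs are borrowed. The nested intervals in Section~\ref{sec-lower} are those of~\cite{FL06,LLW10}. We add a change of variables that tracks the probability of the shifted executions. The rules (F) and (S) in Section~\ref{sec-alg} and the potential argument of Lemma~\ref{lm-levels} come from~\cite{LLW10,KO09}. Message round trips serve as a time base in clockless systems, for example in~\cite{WS09}. The envelope~\eqref{eq-Y} is McShane's construction~\cite{McS34}, and the update~\eqref{eq-track} is delta modulation. The new part is a hierarchy of reference clocks that reduces the error at every scale. Its analysis is centered at one point in space and time, so that distant atypical delays have little effect.

\section{Lower Bound on the Local Skew}
\label{sec-lower}

We first bound the probability lost in a shift. Consider a path on which at most $M$ messages are sent in total. Let $H$ be an assignment of hardware clocks whose rates all equal $1$ after time $t_0$. Let $g>0$, and let the numbers $\phi_y\in[0,1]$ satisfy $g|\phi_y-\phi_{y'}|\le1/10$ for adjacent nodes $y,y'$. Define
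\begin{equation}
\label{eq-shift}
H'_y(t)=H_y(t)+\phi_y m(t),\qquad m(t)=\min\{g,\rho(t-t_0-2)_+\}.
\end{equation}
The rates of $H'$ lie in $[1,1+\rho]$ and equal $1$ after time $t_0+2+g/\rho$.

\medskip
\begin{lemma}
\label{lm-shift}
Let $\Ac$ be a set of joint views for which, under $H$, every message sent after time $t_0$ has delay in $[1.5,1.9]$. Then $\Prob_{H'}(\Ac)\ge(4/5)^M\Prob_H(\Ac)$.
\end{lemma}
\medskip

\begin{IEEEproof}
Fix the random bits. Let $\theta_y$ be the inverse of $t\mapsto t+\phi_ym(t)$, so that $H'_y(\theta_y(t))=H_y(t)$. The slope of $\theta_y$ lies in $[4/5,1]$, and $|\theta_y-\theta_{y'}|\le1/10$ for adjacent nodes.

Take an execution under $H$ with views in $\Ac$, and move each event at node $y$ from time $t$ to time $\theta_y(t)$. A message from $y$ to $y'$ with sending time $t$ and delay $x$ gets the delay
\begin{equation}
\label{eq-newdelay}
x'=\theta_{y'}(t+x)-\theta_y(t).
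\end{equation}
If $t\le t_0$, then $x'=x$. Otherwise $x'\in[0.8x-0.1,\,x+0.1]\subset[1,2]$. The result is therefore a valid execution under $H'$ with the same views.

Name each message by its directed link and its ordinal number on that link. Partition the executions according to the list of names in order of sending under $H$, with ties broken by a fixed rule. For a list of length $r\le M$, probability equals the volume of the corresponding set of delay vectors in $[1,2]^r$. The sending time of a message depends only on the delays of earlier messages. Hence~\eqref{eq-newdelay} defines a triangular map, and its $a$th coordinate increases with slope at least $4/5$ in the $a$th variable. This map is injective, and by Fubini's theorem it multiplies volume by at least $(4/5)^r$. Different lists correspond to different joint views, so their images are disjoint events under $H'$. Summing over the lists and averaging over the random bits proves the lemma.
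\end{IEEEproof}

\medskip
\begin{theorem}
\label{thm-lower}
Let $b=\lceil40\sigma\rceil$ and let $k\ge1$ be an integer. Consider any algorithm on a path, and a segment of at least $6b^k/\rho$ nodes. There are hardware clocks on the segment, an edge $e$ of the segment, and a time $t\le b^k/\rho$ such that
\[
\Prob\left(\text{the skew of $e$ at time $t$ is at least }k/20\right)\ge\exp\left(-b^{3k}/\rho^2\right).
\]
This event depends only on the clocks, delays, and random bits within the segment.
\end{theorem}
\medskip

\begin{IEEEproof}
Put $\ell_i=b^{k-i}$ and $W=\lceil\ell_0/\rho\rceil+1\le2b^k/\rho$. Keep a central interval of $\ell_0$ edges and $W$ more nodes on each side, at most $3W$ nodes in all. Delete the rest of the path, and stop each node at hardware time $2W$. Since delays are at least $1$, this changes nothing in the central interval up to time $\ell_0/\rho$. In particular, \eqref{eq-rate} holds there during that time. At most $M=18W^2$ messages are sent in the truncated system.

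For $i=0,\ldots,k$ we construct clocks $H^i$, a time $t_i$, and a subinterval $[y_i,y_i+\ell_i]$ of the central interval. All rates of $H^i$ equal $1$ after $t_i$, and under $H^i$ the event
\begin{equation}
\label{eq-Ai}
L_{y_i}(t_i)-L_{y_i+\ell_i}(t_i)\ge i\ell_i/20
\end{equation}
has probability $p_i\ge(b\,4^M)^{-i}$. For $i=0$, take all rates equal to $1$ and $t_0=0$.

Given stage $i<k$, set
\[
g=\ell_{i+1}/10,\qquad t_{i+1}=t_i+2+g/\rho,\qquad t^*=t_{i+1}+g.
\]
Since $\rho\le1/4$, we have $t^*-t_i\le\ell_{i+1}/\rho$. All times used in the construction are therefore at most $\ell_0/\rho$. By~\eqref{eq-rate}, the difference of two logical clocks changes at rate at most $2\mu$. Between $t_i$ and $t^*$ it changes by at most $2\sigma\ell_{i+1}\le\ell_i/20$.

Cut $[y_i,y_i+\ell_i]$ into $b$ blocks of length $\ell_{i+1}$. On the event~\eqref{eq-Ai}, one of the blocks $[y,y+\ell_{i+1}]$ satisfies
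\begin{equation}
\label{eq-block}
L_y(t^*)-L_{y+\ell_{i+1}}(t^*)\ge(i-1)\ell_{i+1}/20.
\end{equation}
Given the execution up to $t_i$, all messages sent later have delays in $[1.5,1.9]$ with probability at least $0.4^M$. Hence there is a fixed $y=y_{i+1}$ for which~\eqref{eq-block} and this delay condition hold together with probability at least $0.4^Mp_i/b$. Let $\Ac$ be the corresponding set of joint views.

Let $\phi$ equal $1$ up to node $y$, equal $0$ from node $y+\ell_{i+1}$ on, and be linear in between. Define $H^{i+1}$ from $H^i$ by~\eqref{eq-shift}, with $t_i$ in the role of $t_0$. Consider views in $\Ac$ under $H^{i+1}$ at time $t_{i+1}$. Node $y$ shows the logical time that it showed under $H^i$ at $t^*$. Node $y+\ell_{i+1}$ shows the logical time that it showed under $H^i$ at $t^*-g$, which is at least $g$ below its value at $t^*$. The difference is therefore at least
\[
(i-1)\ell_{i+1}/20+g=(i+1)\ell_{i+1}/20.
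\]
Lemma~\ref{lm-shift} gives $p_{i+1}\ge0.32^Mp_i/b$, which completes the induction.

Finally, $\ell_k=1$, and since $b\ge160$,
\[
\ln(1/p_k)\le k(\ln b+25W^2)\le104\,k\,b^{2k}/\rho^2\le b^{3k}/\rho^2.
\]
\end{IEEEproof}

\medskip
\begin{corollary}
\label{cor-lower}
Fix $\rho$ and $\mu$. The following hold for every algorithm.
\begin{enumerate}
\item For all large $x$ and all sufficiently long paths, there are hardware clocks, an edge, and a time for which the skew is at least $x$ with probability at least $\exp(-\sigma^{250x})$.
\item There are hardware clocks on the $n$-node path for which, with probability $1-o(1)$, the local skew reaches $\frac1{240}\log_\sigma\ln n-O(1)$ within time $O(\log n)$.
\end{enumerate}
\end{corollary}
\medskip

\begin{IEEEproof}
Note that $b\le\sigma^4$. For the first part, take $k=\lceil20x\rceil$. For the second, take $k=\lfloor\frac13\log_b(\frac12\rho^2\ln n)\rfloor$, so that the probability in Theorem~\ref{thm-lower} is at least $n^{-1/2}$. The path contains $\Omega(n/\log n)$ disjoint segments of the required length, and their events are independent.
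\end{IEEEproof}

\section{A Multiscale Synchronization Algorithm}
\label{sec-alg}

The algorithm has two stages. The first builds reference clocks that change little from node to node and advance at almost the rate of real time. These clocks may jump, and the nodes know them only approximately. The second stage steers the logical clocks by them.

\subsection{Communication}

On each edge, a designated endpoint sends a message at time $0$. From then on, every message is answered on the same edge as soon as it arrives. Thus the sending times do not depend on the hardware clocks. Successive messages in one direction are between $2$ and $4$ time units apart, which respects the spacing constraint.

Each node $v$ selects one incident edge and calls the arrivals on it \emph{ticks}. Its \emph{tick clock} $C_v(t)$ is $3$ times the number of ticks up to time $t$.

For each node $w$, fix a shortest path tree rooted at $w$. Every message of $w$ carries a \emph{report} of the current values of all its clocks. Every node also relays its newest report from $w$ to its children in this tree. One hop takes at most $6$ time units, including the wait for the next message. Hence the newest report from $w$ held by $v$ at time $t$ has age at most $6d(v,w)$, and if $v$ holds no such report, then $t\le6d(v,w)$. In steady state the mean duration of a hop is $\lambda=109/36$, as computed in the Appendix.

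\subsection{Reference Clocks}

Let $\eta_j=2^{-22}\mu\,64^{-j}$, and let $J\ge0$ be the least integer with $\eta_J^2D\le1$. Define slopes by $c_J=0$ and $c_j=c_{j+1}+2^{20}\eta_j$ for $j<J$. Then $c_0\le1/2$. Fix a root node $o$.

Node $v$ keeps clocks $X_v^1,\ldots,X_v^{J+1}$, all starting at $0$, with $X_v^{J+1}=C_v$. It estimates $X_w^j$ by
\[
\Xh^j_{vw}=\text{(newest reported value of $X^j_w$)}+\lambda\,d(v,w).
\]
Before the first report arrives it uses $\Xh^j_{vw}=C_v$, and it always uses $\Xh^j_{vv}=X^j_v$. The \emph{targets} are
\begin{equation}
\label{eq-Y}
Y_v^J=X_o^{J+1},\qquad Y_v^j=\max_w\left(X_w^{j+1}-c_j\,d(v,w)\right)\quad\text{for }0\le j<J.
\end{equation}
By the triangle inequality, at all times
\begin{equation}
\label{eq-lip}
|Y^j_v-Y^j_w|\le c_j\,d(v,w).
\end{equation}
Node $v$ computes an estimate $\Yh^j_v$ by replacing each $X_w^{j+1}$ in~\eqref{eq-Y} with $\Xh^{j+1}_{vw}$. At each tick, for $j=J,J-1,\ldots,1$ in this order, it performs the update
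\begin{equation}
\label{eq-track}
X^j_v\leftarrow X^j_v+
\begin{cases}
3(1+64\eta_j)&\text{if }\Yh_v^j>X_v^j,\\
3(1-64\eta_j)&\text{otherwise.}
\end{cases}
\end{equation}
The clocks $X_v^j$ are constant between ticks and are taken to be right-continuous. The output of this stage is
\[
Z_v=(1+\mu/2)Y_v^0,\qquad\text{with estimate}\qquad\Zh_v=(1+\mu/2)\Yh_v^0.
\]

\subsection{Logical Clocks}

At time $0$ and at each tick, node $v$ chooses a mode, which it keeps until its next tick. The clock $L_v$ runs at rate $h_v$ in \emph{slow} mode and at rate $(1+\mu)h_v$ in \emph{fast} mode. Hence~\eqref{eq-rate} always holds.

For each neighbor $w$, let $o_{vw}$ be the newest reported value of $L_w$ (or $0$ if there is none) minus the value of $L_v$ at the time of the choice. Logical rates lie in $[1,2.5]$, the report is at most $6$ time units old, and the choice stays in force for at most $4$. Therefore $o_{vw}$ is within $\delta=21$ of $L_w-L_v$ for as long as the choice is in force.

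Put $\kappa=50$, $p^+=\max_wo_{vw}$, and $p^-=\max_w(-o_{vw})$. The mode is chosen as follows.
\begin{itemize}
\item[(F)] If $p^+\ge2k\kappa-\delta$ and $p^-\le2k\kappa+\delta$ for some integer $k\ge1$, the mode is fast.
\item[(S)] If $p^-\ge(2k-1)\kappa-\delta$ and $p^+\le(2k-1)\kappa+\delta$ for some integer $k\ge1$, the mode is slow.
\item[(R)] If neither applies, the mode is fast when $\Zh_v>L_v$ and slow otherwise.
\end{itemize}
Rules (F) and (S) never conflict. Suppose that (F) holds with $k$ and (S) with $k'$. Since $2\delta<\kappa$, the conditions on $p^+$ give $k'>k$, while those on $p^-$ give $k'\le k$.

\section{Upper Bound on the Local Skew}
\label{sec-upper}

\subsection{Typical Delays}

Fix a node $v_0$, a time $t_0$, and a number $B\ge1$. All times in Lemmas~\ref{lm-typical}--\ref{lm-levels} lie in $[0,t_0]$. Large deviations do occur somewhere in a large network or a long execution, so we use tolerances that grow with the distance from $(v_0,t_0)$. Define
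\[
u_j(v,t)=\frac{B\,2^j}{\eta_j}+\eta_j\left(d(v,v_0)+t_0-t\right).
\]
These quantities appear only in the analysis. They satisfy $u_j\ge2^{22}$, $u_{j+1}\le128u_j$, and
\begin{equation}
\label{eq-slow}
u_j(w,s)\le u_j(v,t)+\eta_j\left(d(v,w)+t-s\right)\quad\text{for }s\le t.
\end{equation}
Let $\Gc$ be the event that the following hold for all $0\le j\le J$, all $v\ne w$, and all $s\le t$. First,
\begin{equation}
\label{eq-G1}
|C_v(t)-C_v(s)-(t-s)|\le\eta_j(t-s)+u_j(v,t).
\end{equation}
Second, if $v$ holds a report from $w$ at time $t$, then the age $\alpha$ of the newest one satisfies
\begin{equation}
\label{eq-G2}
|\alpha-\lambda\,d(v,w)|\le\eta_j\,d(v,w)+u_j(v,t).
\end{equation}
The event $\Gc$ depends only on the delays.

\medskip
\begin{lemma}
\label{lm-typical}
There are an absolute constant $c>0$ and a constant $B_0=B_0(q,\mu)\ge1$ such that, on every graph of growth $(\Gamma,q)$ and for all $B\ge B_0$,
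\[
\Prob(\Gc)\ge1-\Gamma^2e^{-cB}.
\]
\end{lemma}
\medskip

The proof is in the Appendix. The next three lemmas are deterministic. They assume $\Gc$ and hold for arbitrary hardware clocks.

\subsection{Bounds on the Reference Clocks}

Each layer inherits a large additive error from the layer above. The envelope~\eqref{eq-Y} absorbs this error at the cost of a slightly larger slope. The only error that remains comes from estimating and tracking the envelope, and it does not accumulate from layer to layer.

\medskip
\begin{lemma}
\label{lm-ref}
For all $0\le j\le J$, all $v$, and all $s\le t$,
\begin{align}
|\Yh^j_v(t)-Y^j_v(t)|&\le30\,u_j(v,t),\label{eq-a}\\
|Y^j_v(t)-Y^j_v(s)-(t-s)|&\le30\left(\eta_j(t-s)+u_j(v,t)\right).\label{eq-b}
\end{align}
If $j\ge1$, then also
\begin{equation}
\label{eq-c}
|X^j_v(t)-Y^j_v(t)|\le62\,u_j(v,t).
\end{equation}
\end{lemma}
\medskip

\begin{IEEEproof}
We use downward induction on $j$. Write $\eta=\eta_j$, $u=u_j(v,t)$, $\tau=t-s$, and $d=d(v,w)$.

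Every increment of $X_w^{j+1}$ is between $1-\eta$ and $1+\eta$ times the corresponding increment of $C_w$. So~\eqref{eq-G1} gives
\begin{equation}
\label{eq-steady}
|X_w^{j+1}(t)-X_w^{j+1}(s)-\tau|\le3\eta\tau+2u_j(w,t).
\end{equation}
We claim that
\begin{equation}
\label{eq-est}
|\Xh^{j+1}_{vw}(t)-X^{j+1}_w(t)|\le26\eta d+3u.
\end{equation}
If $v$ holds a report from $w$, its age is at most $6d$. By~\eqref{eq-steady} and~\eqref{eq-G2}, the error is then at most $18\eta d+2u_j(w,t)+\eta d+u$. If $v$ holds none, then $t\le6d$. Comparing both $X_w^{j+1}(t)$ and $C_v(t)$ with $t$ bounds the error by $18\eta d+2u_j(w,t)+6\eta d+u$. In both cases~\eqref{eq-slow} gives~\eqref{eq-est}.

\emph{Proof of~\eqref{eq-a} and~\eqref{eq-b} for $j=J$.} Here $\eta D\le1/\eta\le u$. The two bounds follow from~\eqref{eq-est} and~\eqref{eq-steady} with $w=o$.

\emph{Proof of~\eqref{eq-a} and~\eqref{eq-b} for $j<J$.} Apply~\eqref{eq-lip} and~\eqref{eq-c} to layer $j+1$. Since $62u_{j+1}\le2^{13}u_j$,
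\[
X_w^{j+1}(t)-X_v^{j+1}(t)\le c_{j+1}d+2^{13}(2u+\eta d).
\]
Suppose that $w$ attains the maximum defining $Y_v^j(t)$ or the one defining $\Yh_v^j(t)$. Its term is at least the term of $v$, which is $X_v^{j+1}(t)$. With~\eqref{eq-est} we get
\[
2^{20}\eta d=(c_j-c_{j+1})d\le2^{13}(2u+\eta d)+26\eta d+3u,
\]
and hence
\begin{equation}
\label{eq-near}
\eta\,d(v,w)\le u_j(v,t)/32.
\end{equation}
Applying~\eqref{eq-est} to the two maximizers gives $|\Yh^j_v(t)-Y^j_v(t)|\le4u$, which proves~\eqref{eq-a}.

Let $w$ and $w'$ attain $Y_v^j(t)$ and $Y_v^j(s)$, respectively. Then
\[
X^{j+1}_{w'}(t)-X^{j+1}_{w'}(s)\le Y_v^j(t)-Y_v^j(s)\le X^{j+1}_w(t)-X^{j+1}_w(s).
\]
By~\eqref{eq-near} at times $t$ and $s$, both $u_j(w,t)$ and $u_j(w',t)$ are at most $u+(u+\eta\tau)/32$. Now~\eqref{eq-steady} gives~\eqref{eq-b}.

\emph{Proof of~\eqref{eq-c}.} Let $s\le t$ be the last tick at which $X^j_v$ took the smaller step in~\eqref{eq-track}, or $s=0$ if there is none. By~\eqref{eq-a} at time $s$, or because $X_v^j(0)=Y_v^j(0)=0$,
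\[
X_v^j(s)\ge Y_v^j(s)-30(u+\eta\tau).
\]
All steps in $(s,t]$ are the larger ones, so by~\eqref{eq-G1},
\[
X_v^j(t)-X_v^j(s)\ge(1+64\eta)\tau-2(u+\eta\tau).
\]
With~\eqref{eq-b}, this gives
\[
X_v^j(t)-Y_v^j(t)\ge64\eta\tau-62(u+\eta\tau)\ge-62u.
\]
For the other direction, let $s$ be the last tick with the larger step, or $0$ if there is none. A step is at most $6$, so $X_v^j(s)\le Y_v^j(s)+30(u+\eta\tau)+6$. Moreover, $X_v^j(t)-X_v^j(s)\le(1-64\eta)\tau+u+\eta\tau$. With~\eqref{eq-b} we obtain $X_v^j(t)-Y_v^j(t)\le61u+6\le62u$.
\end{IEEEproof}

\subsection{Bounds on the Logical Clocks}

From now on, $\eta=\eta_0=2^{-22}\mu$ and $u(v,t)=u_0(v,t)$. By~\eqref{eq-lip} and Lemma~\ref{lm-ref}, we have $|\Zh_v(t)-Z_v(t)|\le45u(v,t)$ and
\begin{align}
|Z_v(t)-Z_w(t)|&\le d(v,w),\label{eq-Z1}\\
|Z_v(t)-Z_v(s)-(1+\mu/2)(t-s)|&\le45\left(\eta(t-s)+u(v,t)\right).\label{eq-Z2}
\end{align}
The choice in force at time $t$ was made at most $4$ time units earlier. The value of $\Zh_v-L_v$ used in that choice therefore differs from $Z_v(t)-L_v(t)$ by at most
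\begin{equation}
\label{eq-Z3}
90(u(v,t)+4\eta)+6\le91u(v,t).
\end{equation}

We repeatedly use the following fact. The maximum of finitely many Lipschitz functions is Lipschitz, and at almost every time its derivative equals that of every function attaining the maximum.

\medskip
\begin{lemma}
\label{lm-follow}
For all $v$ and $t$, $|L_v(t)-Z_v(t)|\le136\,u(v,t)$.
\end{lemma}
\medskip

\begin{IEEEproof}
Fix $v$ and $t$, and write $u=u(v,t)$. For $s\le t$ define
\[
\Phi(s)=\max_w\left(L_w(s)-2d(v,w)\right)-Z_v(t)+(1+\mu/4)(t-s).
\]
Suppose that $\Phi(s)>136u$, and let $w$ attain the maximum. Put $d=d(v,w)$ and $\tau=t-s$. By~\eqref{eq-Z1} and~\eqref{eq-Z2},
\begin{equation}
\label{eq-ahead}
L_w(s)-Z_w(s)>91u+d+(\mu/4-45\eta)\tau\ge91u(w,s),
\end{equation}
where the last step uses~\eqref{eq-slow}. This is impossible at $s=0$, so $\Phi(0)\le136u$.

Since $w$ is a maximizer, no neighbor is ahead of it by more than $2$. Thus $p^+\le2+\delta<2\kappa-\delta$ at $w$, and (F) does not apply. By~\eqref{eq-Z3} and~\eqref{eq-ahead}, rule (R) cannot select the fast mode either. So $w$ is slow, and its rate is at most $1+\rho\le1+\mu/4$. Hence $\Phi'\le0$ almost everywhere on the set where $\Phi>136u$. It follows that $L_v(t)-Z_v(t)\le\Phi(t)\le136u$.

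For the other direction use
\[
\Phi(s)=\max_w\left(-L_w(s)-2d(v,w)\right)+Z_v(t)-(1+3\mu/4)(t-s).
\]
If $\Phi(s)>136u$, the same calculation gives $Z_w(s)-L_w(s)>91u(w,s)$ at a maximizer $w$, which again excludes $s=0$. No neighbor is behind $w$ by more than $2$, so $p^-\le2+\delta<\kappa-\delta$ and (S) does not apply. Then $w$ is fast by (F) or (R), and $\Phi'\le0$ as before.
\end{IEEEproof}
\medskip

Lemma~\ref{lm-follow} replaces the bound of order $D$ on the global skew from which the worst-case analysis starts. Define
\[
\Psi_k(v,t)=\max_w\left(L_w(t)-L_v(t)-(2k-1)\kappa\,d(v,w)\right).
\]

\begin{lemma}
\label{lm-levels}
For all $k\ge1$, $v$, and $t$, we have $\Psi_k(v,t)\le a_k\,u(v,t)$, where $a_k=272(2/\sigma)^{k-1}$.
\end{lemma}
\medskip

\begin{IEEEproof}
By Lemma~\ref{lm-follow}, \eqref{eq-Z1}, and~\eqref{eq-slow}, we have $L_w(t)-L_v(t)\le272u(v,t)+2d(v,w)$. This proves the case $k=1$.

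Assume the claim for $k$. Fix $v$ and $t$, and put $u=u(v,t)$, $\tau=2a_ku/\mu$, and $t_1=\max\{0,t-\tau\}$. Since $\rho\tau=a_{k+1}u$, we must show that $U(t)-L_v(t)\le\rho\tau$, where
\[
U(s)=\max_w\left(L_w(s)-(2k+1)\kappa\,d(v,w)\right)\ge L_v(s).
\]
If $U(s)>L_v(s)$, then a maximizer $w$ differs from $v$. Its neighbor on a shortest path to $v$ is behind it by at least $(2k+1)\kappa$, and no neighbor is ahead of it by more than that. So $w$ is slow by (S). Hence $U'\le1+\rho$ almost everywhere on the set where $U>L_v$.

If $U=L_v$ at some time in $[t_1,t]$, the claim follows by integrating from the last such time, because $L_v'\ge1$. This covers the case $t_1=0$. Otherwise $t-t_1=\tau$ and
\begin{equation}
\label{eq-U}
U(t)\le U(t_1)+(1+\rho)\tau.
\end{equation}
Let $w$ attain $U(t_1)$. Then $2\kappa\,d(v,w)\le\Psi_k(v,t_1)\le a_ku(v,t_1)$. Since $a_k\le272$, \eqref{eq-slow} gives
\[
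u(w,t_1)\le(1+a_k\eta)(1+2a_k\eta/\mu)\,u\le2u.
\]
For $s\in[t_1,t]$ define
\[
\Xi(s)=\max_x\left(L_w(t_1)+(s-t_1)-L_x(s)-2k\kappa\,d(x,w)\right).
\]
By the induction hypothesis and~\eqref{eq-slow},
\[
\Xi(t_1)\le\max_x\left(a_ku(x,t_1)-\kappa\,d(x,w)\right)\le a_ku(w,t_1)\le\mu\tau.
\]
The term $x=w$ is never positive. So if $\Xi(s)>0$, a maximizer $x$ differs from $w$. Its neighbor on a shortest path to $w$ is ahead of it by at least $2k\kappa$, and no neighbor is behind it by more than that. So $x$ is fast by (F). Hence $\Xi'\le-\mu$ almost everywhere on the set where $\Xi>0$, and $\Xi(t)\le0$. Taking $x=v$ gives
\[
L_v(t)\ge L_w(t_1)+\tau-2k\kappa\,d(v,w)\ge U(t_1)+\tau.
\]
Together with~\eqref{eq-U}, this yields $U(t)-L_v(t)\le\rho\tau$.
\end{IEEEproof}
\medskip

The upper bound now follows.

\medskip
\begin{theorem}
\label{thm-upper}
Run the algorithm of Section~\ref{sec-alg} on a graph of growth $(\Gamma,q)$, with hardware clocks that may depend on all the delays. For every edge $\{v,w\}$, every time $t$, and every $B\ge B_0(q,\mu)$,
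\[
\Prob\left(|L_v(t)-L_w(t)|>200\log_\sigma\frac{2^{32}B}{\mu}+151\right)\le\Gamma^2e^{-cB}.
\]
\end{theorem}
\medskip

\begin{IEEEproof}
Take $(v_0,t_0)=(v,t)$ and assume $\Gc$. Both $u(v,t)$ and $u(w,t)$ are at most $2B/\eta$, and $2/\sigma\le\sigma^{-1/2}$. Applying Lemma~\ref{lm-levels} at both endpoints gives, for every $k\ge1$,
\[
|L_v(t)-L_w(t)|\le50(2k-1)+\sigma^{-(k-1)/2}\,2^{32}B/\mu.
\]
Choose $k=1+\lceil2\log_\sigma(2^{32}B/\mu)\rceil$ and apply Lemma~\ref{lm-typical}.
\end{IEEEproof}

\medskip
\begin{corollary}
\label{cor-upper}
The algorithm has the following properties.
\begin{enumerate}
\item On a graph of growth $(\Gamma,q)$, the skew of any edge at any time exceeds $x\ge x_0(\Gamma,q,\rho,\mu)$ with probability at most $\exp(-\sigma^{x/400})$. Its expectation is bounded in terms of $\Gamma$, $q$, $\rho$, and $\mu$ alone.
\item On any graph and in any time interval of length $T\ge n$, the local skew stays below $200\log_\sigma\ln T+O(1)$ with probability at least $1-1/T$.
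\end{enumerate}
\end{corollary}
\medskip

\begin{IEEEproof}
For the first part, take $B=2^{-32}\mu\,\sigma^{(x-151)/200}$ in Theorem~\ref{thm-upper}, and integrate the tail to bound the expectation. For the second, use growth $(n,0)$ and $B=B_0+(7/c)\ln T$. Take a union bound over the edges and over at most $2T$ times that are within distance $1$ of every point of the interval. By~\eqref{eq-rate}, a skew changes by at most $2$ in one time unit.
\end{IEEEproof}
\medskip

\noindent{\em Remarks}:
\begin{enumerate}
\item Corollaries~\ref{cor-lower} and~\ref{cor-upper} match up to absolute constant factors in the skew, both for the tail at one edge and for the maximum over the network.
\item The upper bound uses uniformity only through the mean delay, the value of $\lambda$, and the renewal estimate in the Appendix. With different constants, the same proof applies to any known delay distribution on $[1,2]$ that has a density.
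\item The algorithm uses the links themselves as a time base. It therefore needs a known, stable delay distribution and immediate replies. Theorem~\ref{thm-upper} makes no claim about networks that exchange only occasional beacons.
\end{enumerate}

\section{Conclusion}

We determined the order of the optimal local skew under adversarial drift and independent uniform delays. Over time intervals of polynomial length it is $\Theta(\log_\sigma\log n)$, exponentially smaller than for adversarial delays. On networks of polynomial growth, the skew of a given edge has bounded expectation and a doubly exponential tail. In this sense gradient clock synchronization becomes a local task when the delays are random.

Several questions remain. (i) Our messages relay the clocks of all nodes. Can the same bounds be achieved with short messages and without knowledge of the graph? (ii) What is possible when the delay distributions are unknown and differ between links? (iii) Is the expected skew of an edge bounded on graphs of exponential growth? (iv) Can the guarantees be combined with tolerance to faulty nodes?

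\appendix[Proof of Lemma~\ref{lm-typical}]

We use two standard results. The first is the Azuma--Hoeffding inequality: a sum of $k$ martingale differences, each bounded by $a$ in absolute value, exceeds $y$ in absolute value with probability at most $2\exp(-y^2/(2ka^2))$. The second concerns a renewal process whose interarrival time $S$ is bounded and has a density. The law of the time from $s$ to the next renewal converges in total variation, exponentially fast in $s$, to a law with mean $\E(S^2)/(2\E(S))$~\cite[Ch.~VII]{Asm03}. Below, $c_1,c_2,c_3$, and $y_0$ are positive absolute constants.

\emph{Ticks.} The first tick after any given time occurs within $4$ time units. The following gaps are independent, lie in $[2,4]$, and have mean $3$. Hence, for integers $0\le i<i'$ with $k=i'-i$, and for $y\ge y_0$,
\begin{equation}
\label{eq-T1}
\Prob\left(|C_v(i')-C_v(i)-k|>y\right)\le2e^{-c_1y^2/k}.
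\end{equation}

\emph{Reports.} For a directed link and a time $s\ge-1$, let $\xi(s)\in[1,6]$ be the time from $s$ until the arrival of the first message sent strictly after $s$. The sending times form a renewal process with a bounded initial delay. Its interarrival time $S$ is a sum of two delays, so $\E(S)=3$ and $\E(S^2)=55/6$. The delay of the next message is independent of its sending time. Thus
\[
\E(\xi(s))=\frac{55}{36}+\frac32+O(e^{-c_2s})=\lambda+O(e^{-c_2s}).
\]
Start at $w$ at an integer time $i\ge-1$, and make such hops along the tree path to $v$, which has $k=d(v,w)$ edges. Let $A_{wv}(i)$ be the arrival time. Different edges are independent, and the $m$th hop starts no earlier than time $m-2$. The conditional means of the hops therefore sum to $\lambda k+O(1)$. For $y\ge y_0$ we get
\begin{equation}
\label{eq-T2}
\Prob\left(|A_{wv}(i)-i-\lambda k|>y\right)\le2e^{-c_1y^2/k}.
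\end{equation}

\emph{Reduction to integer times.} Fix $j$, write $\eta=\eta_j$, and put
\[
y(k,z)=\frac18\left(\eta(k+z)+\frac{B\,2^j}{\eta}\right).
\]
Suppose that~\eqref{eq-G1} fails for $v,s,t$. Since $C_v$ is monotone, there are integers $i<i'$, within distance $1$ of $s$ and $t$ respectively, for which the deviation in~\eqref{eq-T1} exceeds $\eta(t-s)+u_j(v,t)-2$. This is at least $y(k,z)$ with $k=i'-i$ and $z=d(v,v_0)+|t_0-i'|$.

Suppose that~\eqref{eq-G2} fails for $v,w,t$, and let $s=t-\alpha$ be the sending time of the newest report. Almost surely $A_{wv}(\lceil s\rceil-1)\le t<A_{wv}(\lceil s\rceil)$. So for $i=\lceil s\rceil-1$ or $i=\lceil s\rceil$, the deviation in~\eqref{eq-T2} exceeds $\eta k+u_j(v,t)-1$, where $k=d(v,w)$. Since $|t_0-i|\le t_0-t+7k$, this is at least $y(k,z)$ with $z=d(v,v_0)+|t_0-i|$.

\emph{Union bound.} For large $B_0$ we have $y(k,z)\ge y_0$. Since also $y(k,z)\ge\eta k/8$, each of the events just found has probability at most
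\[
2\exp\left(-c_3\left(B\,2^j+\eta^2(k+z)\right)\right).
\]
The sum of $e^{-c_3\eta^2d}$ over all nodes, where $d$ is the distance from a fixed node, is $O_q(\Gamma\eta^{-2q-2})$. The corresponding sum over an integer index is $O(\eta^{-2})$. We sum over $(v,i',k)$ for the ticks and over $(v,w,i)$ for the reports, and then over $j$. This gives
\[
1-\Prob(\Gc)\le K_q\,\Gamma^2\sum_{j\ge0}\eta_j^{-4q-6}\exp(-c_3B\,2^j),
\]
where $K_q$ depends only on $q$. Since $\eta_j=2^{-22-6j}\mu$, the right side is at most $\Gamma^2e^{-c_3B/2}$ for all $B\ge B_0(q,\mu)$. \hfill\IEEEQED

\end{document}
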